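\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hmargin=3.25cm,bottom=4cm,top=3.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dist}{\mathsf d}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\normtv}[1]{\lVert#1\rVert_{\mathrm{TV}}}

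\begin{document}

\title{Linear Lipschitz extension operators\\ without random projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit a compact subset of a Banach space that admits a linear Lipschitz extension operator of norm one but no Lipschitz random projection. It can be taken isometric to a convex subset of any prescribed Banach space not isomorphic to a Hilbert space. We deduce that extendability can be lost in a Cartesian product, and we also show that the Lipschitz extension modulus is not subadditive under products, even up to a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

We want to decide whether, for a subset $X$ of a metric space $(Y,\dist)$, the possibility of extending all Banach-valued Lipschitz maps from $X$ to $Y$ always comes from a Lipschitz random projection. This is a family of probability measures $\mu_y$ on $X$, Lipschitz in $y\in Y$ for the Wasserstein distance, with $\mu_x=\delta_x$ on $X$. It extends $f$ by the formula $y\mapsto\int f\dd\mu_y$.

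The basic existence result is the following; a direct proof is given in \cite{BDS}.

\begin{theorem*}[Lee and Naor \cite{LN}, Ohta \cite{Ohta}]
A closed subset $X\subset Y$ with doubling constant $\lambda$ admits a random projection whose Lipschitz constant is at most a universal multiple of $\log\lambda$.
\end{theorem*}

Ambrosio and Puglisi \cite{AP} proved that every bounded weak$^*$ continuous extension operator is represented by a similar formula, provided that the $\mu_y$ are no longer required to be positive. Positivity is what keeps the extension in the closed convex hull of $f(X)$ and allows nonlinear targets with barycenters \cite{Ohta}, and the two resulting extension constants are treated separately in \cite{Naor24}. As far as we know, it has remained undecided whether positivity can always be achieved.

We show that it cannot. There is a compact $X$ with an extension operator of norm one, for which no Lipschitz family $\mu_y$ exists even among signed measures of uniformly bounded total variation. For $n$-dimensional convex sets the largest possible ratio between the two constants has order exactly $\sqrt n$.

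The closest earlier results are those of Lindenstrauss \cite{Lin} on Lipschitz retractions onto subspaces and of H\'ajek and Medina \cite{HM}, who proved that all compact convex subsets of a Banach space $Z$ are Lipschitz retracts \emph{of $Z$} only if $Z$ is isomorphic to a Hilbert space. These results do not separate the two notions: a badly complemented subspace has no good extension operator either. We need, and prove, the stronger statement in which the convex set may be embedded by any bi-Lipschitz map into any other Banach space.

Random projections pass to Cartesian products, and we determine when extension operators do the same. We also consider the modulus $e(Y)$, the supremum of the extension constants of all subsets of $Y$. It is finite for products of several classes of spaces \cite{BB}, and concave transforms of the metric increase it by at most a constant factor \cite{Naor26}. We find, however, spaces with modulus at most $L$ such that the product of two of them has modulus at least of order $L^{4/3}$.

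Our main results are Theorems~\ref{thm:finite} and~\ref{thm:hilbert} on positivity, and Theorems~\ref{thm:l1} and~\ref{thm:moduli} on products. In Section~\ref{sec:bodies} we study thin neighbourhoods of subspaces, in Section~\ref{sec:groups} we build the finite groups needed for the last theorem, and in Section~\ref{sec:main} we apply both constructions to extension operators.

\subsection{Notation and preliminaries}

All normed spaces are real, $B_G$ is the closed unit ball of $G$, and $\lesssim$ stands for an inequality up to a universal factor. Products carry the sum of the distances. For a finite-dimensional subspace $E\subset G$, the least norm of a linear projection of $G$ onto $E$ is denoted by $\pr(E,G)$.

We recall the properties of the Lipschitz-free space $\F(X)$, see \cite{GK}. It is a Banach space containing an isometric copy $\{\delta_x\}$ of $X$, which we identify with $X$. Every Lipschitz map $f$ from $X$ into a Banach space has a unique continuous affine extension to $\F(X)$, written $m\mapsto\langle m,f\rangle$. This extension is linear in $f$ and has Lipschitz constant $\Lip(f)$. Moreover
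\[
\norm{m-m'}=\sup\{\langle m,f\rangle-\langle m',f\rangle : f:X\to\mathbb R,\ \Lip(f)\le1\}.
\]
The same formula, with integrals in place of the pairing, defines the distance $W_1$ between signed measures of mass one on a compact $X$.

\begin{definition}[Extension constant]
For $X\subset Y$, let $e(X,Y)$ be the infimum of the numbers $L$ such that every $1$-Lipschitz map from $X$ into a Banach space has an $L$-Lipschitz extension to $Y$. We put $e(Y)=\sup_{X\subset Y}e(X,Y)$.
\end{definition}

\begin{remark}
If $F:Y\to\F(X)$ extends $x\mapsto\delta_x$, then $f\mapsto\langle F(\cdot),f\rangle$ is a linear extension operator of norm at most $\Lip(F)$ for every target. Hence requiring linearity does not change $e(X,Y)$. For $Y=\F(X)$ there is an operator of norm one.
\end{remark}

\begin{definition}[Signed and random projections]
Let $X\subset Y$ be compact. A \emph{signed projection} is a family $(\mu_y)_{y\in Y}$ of signed measures of mass one on $X$, with $\mu_x=\delta_x$ for $x\in X$. It is a \emph{random projection} if all the $\mu_y$ are nonnegative. With Lipschitz constants computed for $W_1$, we set
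\[
e_b(X,Y)=\inf_{\mu\text{ signed}}\max\Bigl\{\Lip(\mu),\,\sup_y\normtv{\mu_y}\Bigr\},
\qquad
e_+(X,Y)=\inf_{\mu\text{ random}}\Lip(\mu).
\]
\end{definition}

When $X$ has at least two points we have $e\le e_b\le e_+$. For a retract of a Banach space the three constants are comparable.

\begin{proposition}[Comparing $e$ and $e_+$]\label{prop:compare}
Let $X$ be compact, let $Z$ be a Banach space, and let $\iota:X\to Z$ and $\rho:Z\to X$ be Lipschitz maps with $\rho\circ\iota=\mathrm{id}$. Then, for every $Y\supset X$,
\[
e_+(X,Y)\le\Lip(\iota)\Lip(\rho)\,e(X,Y).
\]
In particular $e_+(X,Y)\le\kappa\,e(X,Y)$ if $X$ is a compact convex subset of a space that is $\kappa$-isomorphic to a Hilbert space.
\end{proposition}

\begin{proof}
Extend $\iota$ to $\tilde\iota:Y\to Z$ and take $\mu_y=\delta_{\rho(\tilde\iota(y))}$. For the second claim, let $\iota$ be the isomorphism and use the nearest point map onto $\iota(X)$, which is $1$-Lipschitz.
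\end{proof}

We will use several times that the uniform probability $\sigma$ on a ball of radius $R$, in a normed space of dimension at most $n$, satisfies
\begin{equation}\label{eq:shift}
\normtv{\sigma*\delta_h-\sigma}\le\frac{n\norm h}{R}.
\end{equation}
Indeed, if $\norm h\le2R$ the ball and its translate contain a common ball of radius $R-\norm h/2$. So the left side is at most $2\bigl(1-(1-\norm h/2R)^n\bigr)$. For $\norm h>2R$ the estimate is trivial.

\section{Thin convex bodies}\label{sec:bodies}

Consider a thin neighbourhood $C$ of a very large ball of a subspace $E\subset G$. A Lipschitz map on $C$ has derivatives in all directions of $G$, however thin $C$ may be. After averaging along $E$, these derivatives continue the map to a much thicker set. A map \emph{into} $C$, on the other hand, is almost $E$-valued at that scale. Composing the two produces a linear projection onto $E$.

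Throughout this section $G$ is a normed space of dimension $n$, $E\neq\{0\}$ is a subspace, and $P$ is a projection onto $E$ with $\norm P\le n$, which exists by Auerbach's lemma. For $0<\varepsilon\le1$ we put
\begin{equation}\label{eq:body}
a=\frac{n^2}{\varepsilon},\quad b=\frac{n^3a}{\varepsilon},\quad R=\frac{n^3b}{\varepsilon},\qquad
C=3RB_E+B_G,\quad U=RB_E+aB_G.
\end{equation}

\begin{proposition}[Retractions onto a thin body]\label{prop:thin}
Let $Z$ be a Banach space and $L\ge1$. Suppose that $\iota:C\to Z$ is $1$-Lipschitz and that $\rho:Z\to G$ satisfies:
\begin{enumerate}
\item $\Lip(\rho)\le L$;
\item $\rho(Z)\subset E+2LB_G$;
\item $\norm{\rho(\iota(x))-x}\le2L$ for all $x\in C$.
\end{enumerate}
Then $\pr(E,G)\le(1+26\varepsilon)L$.
\end{proposition}

The proof rests on two lemmas. The first one averages first-order jets against a regularly varying family of measures, a device used in \cite{BDS} for $C^1$ extension. Averaged derivatives of $x\mapsto\delta_x$ also underlie the lifting theorem of \cite{GK}.

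\begin{lemma}[Continuation by averaged jets]\label{lem:jets}
For every $1$-Lipschitz map $\iota:C\to Z$ there is $\Phi:U\to Z$ with $\Lip(\Phi)\le1+2\varepsilon$ and $\norm{\Phi(x)-\iota(x)}\le b+1$ for all $x\in RB_E$.
\end{lemma}

\begin{proof}
Let $u$ be the convolution of $\iota$ with a smooth probability density supported in $\frac12B_G$. It is smooth on a neighbourhood of $3RB_E$ in $G$, where $\norm{\mathrm du}\le1$ and $\norm{u-\iota}\le1$. Let $\sigma$ be the uniform probability on $bB_E$. For $x$ in a neighbourhood of $2RB_E$ in $E$ define
\[
j(x)=\int u(x+v)\dd\sigma(v)\in Z,\qquad J(x)=\int\mathrm du_{x+v}\dd\sigma(v)\in\mathcal L(G,Z).
\]
Both maps are smooth, $\mathrm dj_x=J(x)|_E$ and $\norm{J(x)}\le1$. By \eqref{eq:shift} we also have $\norm{\mathrm dJ}\le n/b$.

For $y\in U$ we have $\norm{Py}\le R+na\le2R$ and $\norm{y-Py}\le2na$. We can therefore set
\[
\Phi(y)=j(Py)+J(Py)(y-Py).
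\]
In the derivative, the terms $J(Py)Ph$ and $J(Py)(h-Ph)$ add up, so that
\[
\mathrm d\Phi_y(h)=J(Py)h+\bigl(\mathrm dJ_{Py}(Ph)\bigr)(y-Py).
\]
Hence $\norm{\mathrm d\Phi}\le1+2n^3a/b=1+2\varepsilon$ on the convex set $U$. Finally, on $RB_E$ we have $\Phi=j$, which is within $b+1$ of $\iota$.
\end{proof}

The second lemma is a quantitative form of the linearization argument of \cite{Lin}.

\begin{lemma}[Linearization]\label{lem:linear}
Let $g:U\to E+2LB_G$ be Lipschitz, with $\norm{g(y)-y}\le M$ on $U$. Then
\[
\pr(E,G)\le\Lip(g)+\frac{8n^2L}{a}+\frac{2n^3M}{R}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the convolution of the uniform probabilities on $\frac R2B_E$ and on $\frac a2B_G$. It is absolutely continuous and supported in $\frac12U$. By Rademacher's theorem and dominated convergence, $h\mapsto\int g(y+h)\dd\nu(y)$ is differentiable at $0$. Its differential $T=\int\mathrm dg\dd\nu$ satisfies $\norm T\le\Lip(g)$.

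For $h\in E$, estimate \eqref{eq:shift} gives $\normtv{\nu*\delta_h-\nu}\le2n\norm h/R$. Testing with the bounded map $g-\mathrm{id}$ we get
\[
\norm{Th-h}\le\frac{2nM}{R}\norm h\qquad\text{for }h\in E.
\]
For every $h\in G$ we have $\normtv{\nu*\delta_h-\nu}\le2n\norm h/a$. Testing with $(I-P)g$, which is bounded by $4nL$, we get $\norm{(I-P)T}\le8n^2L/a$.

The operator $PT+P(I-T)P$ has range in $E$ and is the identity on $E$. Its norm is at most $\norm T+\norm{(I-P)T}+\norm P^2\,\norm{(I-T)|_E}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Take $\Phi$ from Lemma~\ref{lem:jets} and let $g=\rho\circ\Phi$, so that $\Lip(g)\le(1+2\varepsilon)L\le3L$. Write $y\in U$ as $x+v$ with $x\in RB_E$ and $\norm v\le a$. Then
\[
\begin{split}
\norm{g(y)-y}&\le\norm{g(y)-g(x)}+\norm{g(x)-\rho(\iota(x))}+\norm{\rho(\iota(x))-x}+\norm v\\
&\le3La+L(b+1)+2L+a\le8Lb.
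\end{split}
\]
Lemma~\ref{lem:linear} yields $\pr(E,G)\le(1+2\varepsilon)L+8\varepsilon L+16\varepsilon L$.
\end{proof}

\section{Towers of finite groups}\label{sec:groups}

For the modulus of a product we need a space in which smoothing at one scale is costly at the next one. Graphs with two edge lengths were used for a related purpose, in the $0$-extension problem, by Schwartz and Tur \cite{ST}. Since we have to deal with averages and signed combinations of points, we use iterated free products and record the obstruction in a linear identity.

Fix an integer $D\ge2$. Let $Q$ be a group generated by disjoint sets $S_1,\dots,S_k$, each consisting of $D$ involutions; the elements of $S_i$ are the generators of \emph{type $i$}. For $\psi:Q\to\mathbb R$ we write $\psi^s(g)=\psi(sg)$.

\begin{definition}[Slow function]
A function $\psi:Q\to[-2,2]$ is \emph{$i$-slow} if $\abs{\psi(gs)-\psi(g)}\le2/D$ for every $g\in Q$ and every generator $s$, and $\psi(gs)=\psi(g)$ whenever the type of $s$ is less than $i$.
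\end{definition}

\begin{proposition}[Tower]\label{prop:tower}
For every $k\ge1$ there are a finite group $Q$ as above and functions $\chi$, $\omega$, $\phi_s$ on $Q$ such that
\begin{equation}\label{eq:tower}
\chi=\omega+\sum_{i=1}^k\frac1D\sum_{s\in S_i}(\phi_s-\phi_s^s),
\end{equation}
and moreover:
\begin{enumerate}
\item $\chi$ is $k$-slow, $\abs\chi\le1$ and $\chi(1)=1$;
\item $\abs{\phi_s}\le1/2$ for $s\in S_1$, and $\phi_s$ is $(i-1)$-slow for $s\in S_i$ with $i\ge2$;
\item $\abs\omega\le2k/D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=1$ take $Q=\{-1,1\}^D$, generated by the sign changes of single coordinates. If $s$ changes the coordinate $g_s$, put $\phi_s(g)=g_s/2$. Then \eqref{eq:tower} holds with $\chi(g)=\frac1D\sum_sg_s$ and $\omega=0$.

Assume the statement for $k$. Let $\Gamma$ be the free product of $Q$ with $D$ groups of order two, whose generators form $S_{k+1}$. Every $g\in\Gamma$ can be written uniquely as $h(g)w$, where $h(g)\in Q$ and $w$ is a reduced word that is empty or starts with a letter of $S_{k+1}$. Let $n(g)$ be the number of letters of $S_{k+1}$ in $w$. For $\psi:Q\to\mathbb R$ define
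\[
\chi'(g)=\Bigl(1-\frac{n(g)}D\Bigr)_+,\qquad \hat\psi(g)=\chi'(g)\,\psi(h(g)).
\]
The normal form gives the following rules.
\begin{enumerate}[label=(\alph*)]
\item If $s\in Q$, then $n(sg)=n(g)$ and $h(sg)=s\,h(g)$.
\item If $s\in Q$, then $n(gs)=n(g)$, and $h(gs)$ equals $h(g)s$ for $g\in Q$ and $h(g)$ otherwise.
\item If $s\in S_{k+1}$, then $\abs{n(gs)-n(g)}=1$ and $h(gs)=h(g)$.
\end{enumerate}
By (a), the map $\psi\mapsto\hat\psi$ commutes with left translations by $Q$. By (b) and (c), it preserves $i$-slowness for $i\le k$, and $\chi'$ is $(k+1)$-slow.

Put $u=\chi'-\hat\chi=\widehat{1-\chi}$, which is $k$-slow. Since $\chi(1)=1$, we have $u(g)=0$ when $h(g)=1$. So if $s\in S_{k+1}$ and $u(sg)\neq0$, then $sg$ starts with a nontrivial element of $Q$, and therefore $g$ starts with $s$. For a given $g$ this happens for at most one $s$. Consequently
\[
\omega'=\hat\omega+\frac1D\sum_{s\in S_{k+1}}u^s\qquad\text{satisfies}\qquad\abs{\omega'}\le\frac{2(k+1)}D.
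\]
Applying $\psi\mapsto\hat\psi$ to \eqref{eq:tower} and adding $u$, we obtain on $\Gamma$
\[
\chi'=\omega'+\sum_{i=1}^k\frac1D\sum_{s\in S_i}(\hat\phi_s-\hat\phi_s^s)+\frac1D\sum_{s\in S_{k+1}}(u-u^s).
\]

It remains to make the group finite. All the terms of this identity, and the right translates of $\chi'$, $\hat\phi_s$ and $u$ by one generator, are supported in the finite set $B=\{n\le D\}$. A free product of finite groups is residually finite \cite{Gru}, so there is a homomorphism of $\Gamma$ onto a finite group $Q'$ that is injective on $B$. Summation over its fibres commutes with left and right translations, and preserves the supremum norm of functions supported in $B$. It therefore carries the identity and properties (i)--(iii) to $Q'$.
\end{proof}

\section{Extension operators}\label{sec:main}

\subsection{Positivity}

We begin in finite dimension, where the order of the gap for convex sets can be determined.

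\begin{theorem}\label{thm:finite}
Every compact convex subset $C$ of an $n$-dimensional normed space satisfies $e_+(C,Y)\le\sqrt n\,e(C,Y)$ for all $Y\supset C$. Conversely, let $n\ge2$ be a power of two.
\begin{enumerate}
\item There is a symmetric convex body $C\subset\ell_\infty^n$ with
\[
e(C,\F(C))=1,\qquad e_+(C,\F(C))\ge e_b(C,\F(C))\ge\frac{\sqrt n}3.
\]
\item There is a set $X\subset\ell_\infty^n$ of at most $(1+10n^9)^n$ points with
\[
e(X,\F(X))=1,\qquad e_+(X,\F(X))\ge e_b(X,\F(X))\ge\frac{\sqrt n}{108}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:compare} and John's theorem, by which an $n$-dimensional normed space is $\sqrt n$-isomorphic to $\ell_2^n$.

For arbitrary $E\subset G$, let $C$ be the body in \eqref{eq:body}. Let $\mu$ be a signed projection of $\F(C)$ onto $C$ whose Lipschitz constant and total variation are at most $L$. The barycenter $\rho(y)=\int x\dd\mu_y(x)$ is $L$-Lipschitz and satisfies $\rho(\delta_x)=x$. It lies within distance $L$ of $E$, because all points of $C$ lie within distance $1$ of $E$. Proposition~\ref{prop:thin} gives
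\begin{equation}\label{eq:lower}
e_b(C,\F(C))\ge\frac{\pr(E,G)}{1+26\varepsilon}.
\end{equation}

We now use Sobczyk's subspace \cite{Sob}. Let $G=\ell_\infty^n$ and let $H$ be the Sylvester--Hadamard matrix, which has entries $\pm1$, trace zero and square $nI$. Its eigenspace $E$ for the eigenvalue $\sqrt n$ has dimension $n/2$. Any projection $\Pi$ onto $E$ satisfies $H\Pi=\sqrt n\,\Pi$, whence
\[
\frac{n^{3/2}}2=\tr(H\Pi)\le\sum_{i,j}\abs{\Pi_{ij}}\le n\norm\Pi.
\]
Thus $\pr(E,G)\ge\sqrt n/2$, and \eqref{eq:lower} with $\varepsilon=1/52$ proves (i).

For (ii) we discretize, in the spirit of \cite{JLS} and with the convolution estimate of \cite{Beg}. Take the same $E\subset G$ and $\varepsilon=1$, so that $R=n^8$. Let $X$ be a maximal $1/n$-separated subset of $C+B_G\subset5n^8B_G$. Comparing volumes gives the bound on its cardinality. Choose a Borel map $p:C+B_G\to X$ with $\norm{p(y)-y}\le1/n$. With $\sigma$ the uniform probability on $B_G$, define
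\[
\iota_0:C\to\F(X),\qquad\iota_0(y)=\int\delta_{p(y+v)}\dd\sigma(v).
\]
A $1$-Lipschitz function $f:X\to\mathbb R$ has a $1$-Lipschitz extension $\bar f$ to $G$, and $\abs{f\circ p-\bar f}\le1/n$. By \eqref{eq:shift}, the convolution of $f\circ p-\bar f$ with $\sigma$ is $1$-Lipschitz, as is the convolution of $\bar f$. Hence $\Lip(\iota_0)\le2$. We also have $\norm{\iota_0(y)-\delta_{p(y)}}\le1+2/n\le2$.

Let $\mu$ be a signed projection of $\F(X)$ onto $X$ with Lipschitz constant and total variation at most $L_0$, and let $\rho_0$ be its barycenter. Then $\rho_0$ takes values in $E+2L_0B_G$, and $\norm{\rho_0(\iota_0(y))-y}\le2L_0+1$ on $C$. Proposition~\ref{prop:thin} applies to $\iota=\iota_0/2$ and $\rho=\rho_0(2\,\cdot)$ with $L=2L_0$. It gives $\sqrt n/2\le54L_0$.
\end{proof}

\begin{remark}
Subsets of $\ell_\infty^n$ have doubling constant at most $5^n$. So, even in the presence of an extension operator of norm one, a random projection can require Lipschitz constant $\gtrsim\sqrt{\log\lambda}$ for a set with doubling constant $\lambda$, and $\gtrsim\sqrt{\log N/\log\log N}$ for a set of at most $N$ points. We do not determine the exact order in these two classes.
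\end{remark}

To pass to a single compact set we use the theorem of Lindenstrauss and Tzafriri \cite{LT}: a Banach space $Z$ is isomorphic to a Hilbert space if $\pr(E,Z)$ is bounded over its finite-dimensional subspaces $E$.

\begin{theorem}\label{thm:hilbert}
For a Banach space $Z$ the following are equivalent:
\begin{enumerate}
\item $Z$ is isomorphic to a Hilbert space;
\item every compact convex $C\subset Z$ is bi-Lipschitz equivalent to a Lipschitz retract of some Banach space;
\item for every compact convex $C\subset Z$ and every metric space $Y\supset C$, if $e(C,Y)$ is finite then so is $e_+(C,Y)$;
\item $e_b(C,\F(C))$ is finite for every compact convex $C\subset Z$.
\end{enumerate}
In particular there is a compact subset of a Banach space with a linear extension operator of norm one and no Lipschitz random projection.
\end{theorem}

\begin{proof}
The nearest point map shows that (i) implies (ii), and Proposition~\ref{prop:compare} that (ii) implies (iii). Taking $Y=\F(C)$, we see that (iii) implies (iv).

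Suppose that (i) fails. Then no closed subspace $Z'\subset Z$ of finite codimension is isomorphic to a Hilbert space. For finite-dimensional $E\subset Z'$, the number $\pr(E,Z')$ is the supremum of $\pr(E,G)$ over the finite-dimensional $G$ between $E$ and $Z'$; to see this, take a pointwise limit of projections along an ultrafilter. So each $Z'$ contains finite-dimensional pairs $E\subset G$ with $\pr(E,G)$ arbitrarily large.

We choose inductively such pairs $E_j\subset G_j\subset Z_j$ with $\pr(E_j,G_j)\ge j$, starting from $Z_1=Z$. Given $V_j=G_1+\dots+G_j$, take finitely many functionals of norm one whose maximum modulus is at least $\norm v/2$ at every $v\in V_j$. Let $Z_{j+1}$ be the intersection of $Z_j$ with their kernels. Then $\norm v\le2\norm{v+z}$ for $v\in V_j$ and $z\in Z_{j+1}$. Hence the coordinate projection $\pi_j$ onto $G_j$ is well defined on the closed span of all the $G_i$, and $\norm{\pi_j}\le4$.

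Let $C_j\subset2^{-j}B_{G_j}$ be a dilate of the body \eqref{eq:body} associated with $E_j\subset G_j$ and $\varepsilon=1$. The set
\[
C=\Bigl\{\sum_{j\ge1}x_j : x_j\in C_j\Bigr\}
\]
is compact and convex, and $\pi_j$ retracts it onto $C_j$. Given a signed projection of $\F(C)$ onto $C$, restrict it to the isometric subspace $\F(C_j)$ and push the measures forward by $\pi_j$. This multiplies the Lipschitz constant by at most $4$ and does not increase the total variation. Since \eqref{eq:lower} is invariant under dilations,
\[
4\,e_b(C,\F(C))\ge e_b(C_j,\F(C_j))\ge\frac j{27}\qquad\text{for every }j.
\]
Thus (iv) fails, and $C\subset\F(C)$ is the required example.
\end{proof}

\begin{remark}
Both theorems concern a fixed pair $X\subset Y$. They do not compare $e(Y)$ with the supremum of $e_+(X,Y)$ over all subsets of $Y$.
\end{remark}

\subsection{Products}

The constant $e_b$ is exactly what controls extension with a parameter.

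\begin{theorem}\label{thm:l1}
Let $X\subset Y$ be compact. For every metric space $M$,
\[
e(X\times M,Y\times M)\le e(X\times\ell_1,Y\times\ell_1)=e_b(X,Y).
\]
In particular there is a pair with $e(X,Y)=1$ and $e(X\times\ell_1,Y\times\ell_1)=\infty$.
\end{theorem}

\begin{proof}
If $\mu$ is a signed projection and $f$ is $1$-Lipschitz on $X\times M$, then $\int f(x,m)\dd\mu_y(x)$ has Lipschitz constant at most $\Lip(\mu)$ in $y$ and at most $\sup_y\normtv{\mu_y}$ in $m$. Hence $e(X\times M,Y\times M)\le e_b(X,Y)$ for every $M$.

Conversely, let $F:Y\times\ell_1\to\F(X\times\ell_1)$ be an $L$-Lipschitz extension of the canonical embedding. Fix $N\ge1$ and put $t=N^{-1/2}$. For $m\in\ell_1$, let $c_i(m)$ be the truncation of $m_i/t$ to $[-1,1]$. For a real Lipschitz function $f$ on $X$ define
\[
\Lambda^N_y(f)=\frac1{2^N}\sum_{\sigma\in\{-1,1\}^N}\frac1N\sum_{i=1}^N\sigma_i\,\langle F(y,t\sigma),f\otimes c_i\rangle.
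\]
This is linear in $f$, and $\Lambda^N_x(f)=f(x)$ for $x\in X$.

We have $\Lip(f\otimes c_i)\le\max\{\Lip(f),\norm f_\infty/t\}$. Pairing each $\sigma$ with the sign vector that differs from it only at $i$, we find
\[
\abs{\Lambda^N_y(f)}\le L\max\{t\Lip(f),\norm f_\infty\}.
\]
On the other hand, $\frac1N\sum_i\sigma_ic_i$ is bounded by $1$ and has Lipschitz constant at most $1/(Nt)=t$ on $\ell_1$. Therefore
\[
\abs{\Lambda^N_y(f)-\Lambda^N_{y'}(f)}\le L\,\dist(y,y')\max\{\Lip(f),t\norm f_\infty\}.
\]

Let $N\to\infty$ along a free ultrafilter. By the first estimate and the Riesz representation theorem, the limit functionals are measures $\mu_y$ with $\normtv{\mu_y}\le L$, and $\mu_x=\delta_x$ on $X$. By the second, they all have mass one and $\Lip(\mu)\le L$. This proves the equality. The last assertion follows from Theorem~\ref{thm:hilbert}.
\end{proof}

We finally turn to spaces all of whose subsets have good extension operators.

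\begin{theorem}\label{thm:moduli}
For all integers $k,m\ge2$ there are finite metric spaces $M_1,\dots,M_k$ such that
\[
e(M_i)\le5m^{(k+1)/2}\quad\text{for every }i,\qquad e(M_1\times\dots\times M_k)\ge\frac{m^k}{10k}.
\]
In particular the inequality $e(M_1\times M_2)\lesssim e(M_1)+e(M_2)$ is false.
\end{theorem}

The bound for the factors uses only the range of their distances.

\begin{lemma}\label{lem:aspect}
Let $M$ be a finite metric space whose nonzero distances lie in $[1,\Delta]$. Then $e_+(X,M)\le1+3\sqrt\Delta$ for every nonempty $X\subset M$.
\end{lemma}

\begin{proof}
Fix $x_0\in X$ and a nearest point map $p:M\to X$. Set
\[
\theta(y)=\min\{1,\dist(y,X)/\sqrt\Delta\},\qquad\mu_y=(1-\theta(y))\delta_{p(y)}+\theta(y)\delta_{x_0}.
\]
If $y\ne y'$ and $\theta(y)\le\theta(y')$, then
\[
W_1(\mu_y,\mu_{y'})\le(\theta(y')-\theta(y))\Delta+(1-\theta(y'))\,\dist(p(y),p(y')).
\]
The first term is at most $\sqrt\Delta\,\dist(y,y')$. The second vanishes unless both points are within $\sqrt\Delta$ of $X$. In that case it is at most $\dist(y,y')+2\sqrt\Delta\le(1+2\sqrt\Delta)\dist(y,y')$.
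\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Put $D=m^{k+1}$ and $r=m^k$, and take $Q$ from Proposition~\ref{prop:tower}. Let $\abs g_i$ be the least number of letters of type at least $i$ in a word representing $g$. Define left-invariant pseudometrics on $Q$ by
\[
\dist_i(g,g')=m^{i-1}\min\{D,\abs{g^{-1}g'}_i\}.
\]
For $i\ge2$ let $M_i$ be the metric quotient of $(Q,\dist_i)$. To obtain $M_1$ we attach a leaf at distance $r$ to each point of $(Q,\dist_1)$, a device familiar from earlier lower bounds, see \cite{NR}. That is, $M_1=Q\times\{0,1\}$, and distinct points $(g,\alpha)$, $(g',\alpha')$ are at distance $\dist_1(g,g')+r(\alpha+\alpha')$. In each $M_i$ the ratio of any two nonzero distances is at most $2D$. Lemma~\ref{lem:aspect} gives $e(M_i)\le1+3\sqrt{2D}\le5\sqrt D$.

Let $y_g$ and $x_g$ be the points of the product with first coordinate $(g,0)$ and $(g,1)$ respectively, and with the class of $g$ in every other coordinate. Then
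\[
\dist(y_g,x_g)=r,\qquad\dist(y_g,y_{gs})\le2m^{i-1}\quad\text{for }s\in S_i.
\]
We identify $X=\{x_g\}$ with $Q$, where distinct points are now at distance $2r+\sum_i\dist_i$. For this left-invariant metric every function $\psi$ satisfies $\Lip(\psi)\le\norm\psi_\infty/r$, and an $i$-slow one satisfies $\Lip(\psi)\le4/(Dm^{i-1})$.

Let $F$ be an $L$-Lipschitz extension to the product of the embedding $X\to\F(X)$; note that $L\ge1$. Consider the linear functional
\[
\Lambda(\psi)=\frac1{\abs Q}\sum_{g\in Q}\langle F(y_g),\psi(g^{-1}\,\cdot)\rangle.
\]
Comparing $F(y_g)$ with $F(x_g)$ gives
\begin{equation}\label{eq:anchor}
\abs{\Lambda(\psi)-\psi(1)}\le Lr\Lip(\psi).
\end{equation}
For a generator $s$, the substitution $g\mapsto gs$ shows that $\Lambda(\psi^s)$ is the same average with $F(y_{gs})$ in place of $F(y_g)$. Hence
\begin{equation}\label{eq:edge}
\abs{\Lambda(\psi-\psi^s)}\le2m^{i-1}L\Lip(\psi)\qquad\text{for }s\in S_i.
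\end{equation}

We apply $\Lambda$ to \eqref{eq:tower} and estimate the terms one at a time.
\begin{itemize}
\item Since $\chi$ is $k$-slow, \eqref{eq:anchor} gives $\Lambda(\chi)\ge1-4L/m^k$.
\item Again by \eqref{eq:anchor}, $\abs{\Lambda(\omega)}\le(1+L)\norm\omega_\infty\le2kL/m^k$.
\item By \eqref{eq:edge}, $\abs{\Lambda(\phi_s-\phi_s^s)}$ is at most $L/m^k$ for $s\in S_1$, and at most $8L/m^k$ for $s\in S_i$ with $i\ge2$.
\end{itemize}
Altogether
\[
1\le\bigl(4+2k+1+8(k-1)\bigr)\frac L{m^k}\le\frac{10kL}{m^k}.
\]
For $k=2$ the factors have modulus at most $5m^{3/2}$ and the product has modulus at least $m^2/20$, which proves the last assertion.
\end{proof}

\begin{remark}
With $k$ factors the exponent obtained is $2k/(k+1)$, which tends to $2$. We do not know whether $4/3$ is the largest possible exponent for two factors.
\end{remark}

\phantomsection
\addcontentsline{toc}{section}{\refname}
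\end{document}
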